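# Quantum statistics in Altarelli-Parisi evolution: absence of thermalization and breakdown of the momentum sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the Altarelli-Parisi equations with Pauli blocking and gluon induced emission proposed by Mangano, Miele and Migliore, whose solutions were expected to approach Fermi-Dirac and Bose-Einstein distributions. We prove instead that every solution defined for all $Q^2$ tends to zero-temperature Fermi seas with no gluons. For level densities proportional to $x^\alpha$ we find two sharp thresholds. If $\alpha\ge-1$, which includes the fitted value, no solution containing gluons obeys the momentum sum rule on any interval of $Q^2$. If $-2<\alpha<-1$, regular solutions exist but break down at a finite scale. If $\alpha<-2$, dilute initial conditions evolve regularly for all $Q^2$.

PACS numbers: 13.60.-r, 12.38.-t

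## 1 Introduction

At low $x$ a hadron contains so many partons that the linear Altarelli-Parisi (AP) equations [1] are expected to receive nonlinear corrections. Some come from recombination [2], and others from the Fermi or Bose nature of the partons.

To describe the latter, Mangano, Miele and Migliore [3] started from the transport form of the AP equations [4]. They wrote each distribution as a level density $g(x)$ times an occupation number $f(x,Q^2)$, and attached a factor $1\pm f$ to every emitted parton. By analogy with the H theorem, they expected $f$ to become thermal as $Q^2$ grows. This would explain the statistical fit of [5], in which $g\propto x^\alpha$ with $\alpha=-0.845$. They left this question, and the behaviour of the moments, to later work.

We show here that thermalization does not occur, whatever the level densities. We also determine when the equations are compatible with the momentum sum rule. Three regions of $\alpha$ must be distinguished.

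1) For $\alpha\ge-1$ the sum rule fails at once. The only solutions which obey it on an interval are static and contain no gluons.

2) For $-2<\alpha<-1$ regular initial conditions have a unique regular solution, which obeys the sum rule for a while. No nonzero solution obeys it for ever, unless some quark species starts with all but a finite number of its infinitely many levels filled.

3) For $\alpha<-2$ dilute initial conditions have a regular solution which obeys the sum rule for all $Q^2$.

To our knowledge, neither the solvability nor the asymptotics of these equations has been established before. Present statistical fits still use linear evolution [6]. Stimulated emission terms have been derived for gluons in an evolution ordered in frequency [7], and Bose and Pauli factors appear in a recent study of parton mode occupations [8]. The one-way flow of linear evolution towards small $x$ is well known [9], and a flow of energy into $x=0$ occurs in the linear medium-induced cascade [10].

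The closest mathematical results concern other kinetic equations. Section 4.1 adapts the method used by Escobedo, Mischler and Perthame to prove gelation [11]. Section 4.2 is in the spirit of the work of Carr and da Costa on instantaneous gelation [12]. Giri and Laurençot found three analogous regimes for collision-induced breakage [13]. Our problem has additional features: the rates are not integrable, the equations are cubic, and the quarks form a reservoir which might absorb the cascade. The reservoir is handled in section 4.3 by counting vacancies.

Section 2 presents the equations and defines their solutions. Section 3 finds the limit of large $Q^2$. Section 4 proves the failure of the sum rule. Section 5 constructs regular solutions and computes the breakdown scale of dilute systems. Section 6 contains our conclusions.

## 2 The generalized evolution equations

### 2.1 Rates and statistical factors

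The evolution variable is $\tau=(2\pi b)^{-1}\ln[\alpha_s(Q_0^2)/\alpha_s(Q^2)]$, with $b=(33-2n_f)/(12\pi)$. The index $a$ runs over the $4n_f$ helicity states of quarks and antiquarks, and $\bar a$ is the antiparticle of opposite helicity. The index $i$ also includes the gluon $G$.

The distributions $n_a=q_a$ and $n_G=G$ vanish for $x>1$. We write $n_i=g_if_i$, with $g_i(x)$ continuous and positive on $(0,1]$, and set $F_a=1-f_a$, $F_G=1+f_G$. With $\bar z=1-z$, the splitting functions are

$$\gamma_{qq}=\frac43\,\frac{1+z^2}{\bar z},\qquad \gamma_{qg}=\frac{z^2+\bar z^2}{2},\qquad \gamma_{gg}=\frac{6(1-z\bar z)^2}{z\bar z}. \tag{1}$$

The three decay processes have rates

$$\begin{aligned}
W_G(x,z)&=\gamma_{gg}(z)\,G(x)F_G(xz)F_G(x\bar z),\\
W_a(x,z)&=\gamma_{qq}(z)\,q_a(x)F_a(xz)F_G(x\bar z),\\
V_a(x,z)&=\tfrac12\gamma_{qg}(z)\,G(x)F_a(xz)F_{\bar a}(x\bar z).
\end{aligned} \tag{2}$$

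The equations of [3] then read

$$\begin{aligned}
\partial_\tau q_a(x)&=\int_0^1\! dz\Big[\tfrac1zW_a(\tfrac xz,z)-W_a(x,z)+\tfrac1zV_a(\tfrac xz,z)\Big],\\
\partial_\tau G(x)&=\int_0^1\! dz\Big[\tfrac1zW_G(\tfrac xz,z)-zW_G(x,z)+\sum_a\Big(\tfrac1zW_a(\tfrac xz,\bar z)-\tfrac12V_a(x,z)\Big)\Big].
\end{aligned} \tag{3}$$

As usual, we have used the symmetry $z\leftrightarrow\bar z$ to write the gluon loss as $zW_G$ instead of $W_G/2$. The divergences then cancel under a single integral. The constant

$$\kappa=n_f\int_0^1\gamma_{qg}\,dz=n_f/3$$

is the largest possible rate of conversion of a gluon into a pair.

### 2.2 Solutions and the momentum sum rule

Let $\phi_i(x)$ be Lipschitz functions which vanish near $x=0$. Integrating (3) against them gives

$$\begin{aligned}
\frac d{d\tau}\sum_i\int\phi_in_i\,dx=\iint dx\,dz\,\Big\{&\tfrac12W_G\,[\phi_G(xz)+\phi_G(x\bar z)-\phi_G(x)]\\
&+\sum_aW_a\,[\phi_a(xz)+\phi_G(x\bar z)-\phi_a(x)]\\
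&+\tfrac12\sum_aV_a\,[\phi_a(xz)+\phi_{\bar a}(x\bar z)-\phi_G(x)]\Big\}.
\end{aligned} \tag{4}$$

By a *solution* we mean functions $n_i(x,\tau)$, locally integrable in $x\in(0,1]$, with the following properties:

- $0\le f_a\le1$ and $f_G\ge0$, and the initial momentum is finite.
- The functions $z\bar zW_G$ and $\bar zW_a$ are integrable over $z\in(0,1)$, $x\in(\delta,1)$ and compact intervals of $\tau$, for every $\delta>0$. This makes (4) absolutely convergent.
- Equation (4) holds after integration between any two values of $\tau$.

No smoothness or boundedness of $f_G$ is assumed.

Define the total and gluon momentum measures, and the total momentum, by

$$d\mu_\tau=x\sum_in_i\,dx,\qquad d\nu_\tau=xG\,dx,\qquad P(\tau)=\int d\mu_\tau .$$

The sum rule states that $P$ is constant. We do not normalize $P$, since a common rescaling of the $n_i$ and $g_i$ leaves (3) unchanged.

Take all $\phi_i=x\chi(x)$, with $\chi$ nondecreasing, and put $W=\frac12W_G+\sum_a(W_a+\frac12V_a)$. Then $\frac d{d\tau}\int\chi\,d\mu_\tau=-J[\chi]$, where

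$$\begin{aligned}
J[\chi]&=\iint dx\,dz\;xW\,\big\{z[\chi(x)-\chi(xz)]+\bar z[\chi(x)-\chi(x\bar z)]\big\}\\
&\ge\iint dx\,dz\;xzW_G\,[\chi(x)-\chi(xz)]\ \ge0 .
\end{aligned} \tag{5}$$

The cutoffs $\chi_\delta(x)=\min\{1,\max\{0,\ln(x/\delta)\}\}$ increase to $1$ as $\delta\to0$. Hence $P$ stays finite and

$$P(\tau_1)-P(\tau_2)=\lim_{\delta\to0}\int_{\tau_1}^{\tau_2}J[\chi_\delta]\,d\tau\ \ge0\qquad(\tau_1<\tau_2). \tag{6}$$

*A solution with bounded $f_G$ obeys the sum rule.* Indeed $\chi_\delta(x)-\chi_\delta(xz)$ tends to zero pointwise and is at most $\min\{1,|\ln z|\}$. The integrand of $J[\chi_\delta]$ is therefore dominated by a constant times $x\sum_in_i$, and the limit in (6) vanishes.

## 3 Parton distributions at large $Q^2$

Our first result holds for arbitrary level densities.

**a)** *For every solution defined for all $\tau\ge0$ there are numbers $x_a\in[0,1]$ such that, as $\tau\to\infty$,*

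$$f_a\to\mathbf 1_{\{x<x_a\}},\qquad G\to0 \tag{7}$$

*in $L^1(\delta,1)$, for every $\delta>0$. The states (7) are exactly the stationary solutions.*

Take $\chi=\max\{0,x-\delta\}$ in (5) and let $\delta\to0$. Fatou's lemma gives

$$\int_0^\infty d\tau\iint dx\,dz\;2x^2z\bar z\,W\le\int x\,d\mu_0 . \tag{8}$$

Since $F_G\ge1$ and $\int_0^1z\bar z\gamma_{gg}\,dz=21/5$, it follows that

$$\int_0^\infty d\tau\int_0^1x^2G\,dx\le\frac5{21}\int x\,d\mu_0 . \tag{9}$$

Next keep in (4) a single function $\phi_a=\phi$, and take it nondecreasing. The $W_a$ term is nonpositive. The pair term is integrable over $\tau\in(0,\infty)$ by (9). Being nonnegative, $\int\phi\,q_a\,dx$ therefore has a limit.

Every test function is a difference of two nondecreasing ones, and $0\le f_a\le1$. So $f_a$ converges weakly to some $f_a^\infty$ with values in $[0,1]$.

Let $I$ and $I'$ be disjoint compact intervals of $(0,1]$, with $I'$ to the left of $I$. The $W_a$ term of (8) gives

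$$\int_0^\infty d\tau\int_If_a\,dx\int_{I'}(1-f_a)\,dy<\infty .$$

The integrand has a limit as $\tau\to\infty$, which must be zero. Thus $f_a^\infty(x)[1-f_a^\infty(y)]=0$ for almost all $y<x$. This forces $f_a^\infty=\mathbf 1_{\{x<x_a\}}$, where $x_a$ is the upper end of the support of $f_a^\infty$. The difference $f_a-f_a^\infty$ has a fixed sign on each side of $x_a$, so the convergence also holds in $L^1$.

Finally, $\int\chi_\delta\,d\mu_\tau$ is monotone and its quark part converges. Its gluon part then converges too, and by (9) the limit is zero. This proves (7), and shows that every stationary solution has this form. Conversely, all the rates (2) vanish on such a state.

## 4 Induced emission and the momentum sum rule

### 4.1 A bound on the gluon occupation

Assume that the sum rule holds on $[0,T]$ and that

$$g_G(x)\le Ax^{\beta-2},\qquad 0<\beta\le1. \tag{10}$$

We shall show that this limits the momentum which soft gluons can carry.

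Let $\psi\ge0$ be bounded, nonincreasing and locally Lipschitz on $(0,1]$. Put

$$D[\psi]=\iint dx\,dz\;xzW_G\,[\psi(xz)-\psi(x)]\ \ge0 .$$

We first prove that, for $0\le\tau_1<\tau_2\le T$,

$$e^{\kappa\tau_2}\int\psi\,d\nu_{\tau_2}\ \ge\ e^{\kappa\tau_1}\int\psi\,d\nu_{\tau_1}+\int_{\tau_1}^{\tau_2}e^{\kappa\tau}D[\psi]\,d\tau . \tag{11}$$

Use (4) with $\phi_G=x\psi\chi_\delta$ and $\phi_a=0$. The $W_a$ terms are nonnegative, and the pair terms are at least $-\kappa\int\phi_GG\,dx$. By symmetry in $z$, the $W_G$ term equals

$$\iint dx\,dz\;xzW_G\Big\{\chi_\delta(x)[\psi(xz)-\psi(x)]-\psi(xz)[\chi_\delta(x)-\chi_\delta(xz)]\Big\}.$$

The first part increases to $D[\psi]$ as $\delta\to0$. The second is bounded in modulus by $J[\chi_\delta]\sup\psi$, whose integral over $\tau$ tends to zero by (6) and the sum rule. Multiplying by $e^{\kappa\tau}$ and integrating gives (11).

Now choose $\psi_\epsilon=\max\{0,1-(x/\epsilon)^s\}$, with $s=\beta/2$ and $\epsilon\le1$. We use four elementary bounds:

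$$W_G\ge\gamma_{gg}\,G(x)f_G(xz),\qquad z\bar z\gamma_{gg}\ge\tfrac{27}8,\qquad 1-z^s\ge s\bar z,\qquad f_G(y)\ge\frac{y^{2-\beta}G(y)}A .$$

With $y=xz$, they give

$$D[\psi_\epsilon]\ge\frac{27s}{8A}\,\epsilon^{-s}K,\qquad K=\iint_{y<x<\epsilon}x^{s-1}y^{1-\beta}\,d\nu(x)\,d\nu(y).$$

Let $E(t)=\int_t^\epsilon x^{s-1}d\nu(x)$ and $m=\nu(0,\epsilon)$. Exchanging the order of integration, one finds

$$2K=(2-3s)\int_0^\epsilon t^{1-3s}E^2\,dt,\qquad m=(1-s)\int_0^\epsilon t^{-s}E\,dt .$$

The Cauchy-Schwarz inequality then yields

$$K\ge\frac{s(2-3s)}{2(1-s)^2}\,\epsilon^{-s}m^2\ge s\,\epsilon^{-s}m^2,$$

where the last step uses $s\le1/2$. Since $u=\int\psi_\epsilon\,d\nu$ is at most $m$, we obtain

$$D[\psi_\epsilon]\ge k_\epsilon u^2,\qquad k_\epsilon=\frac{27\beta^2}{32A}\,\epsilon^{-\beta}. \tag{12}$$

Fix $\tau<T$ with $u(\tau)>0$, and set $U(t)=u(\tau)+k_\epsilon\int_\tau^te^{\kappa(t'-\tau)}u^2\,dt'$. By (11) and (12), $U\le e^{\kappa(t-\tau)}u$, so that $U'\ge k_\epsilon e^{-\kappa(t-\tau)}U^2$. The function $U$ is finite up to $T$, because $u\le P$. Hence

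$$\frac1{u(\tau)}\ge k_\epsilon\int_0^{T-\tau}e^{-\kappa t}dt .$$

Using $1-e^{-y}\ge y/(1+y)$, we arrive at

$$\int\psi_\epsilon\,d\nu_\tau\le\frac{32A}{27\beta^2}\Big(\kappa+\frac1{T-\tau}\Big)\epsilon^\beta . \tag{13}$$

We can now bound the gluon moments $M_p=\int x^{-p}d\nu$, for $0<p<\beta$, from both sides. For the upper bound write

$$x^{-p}=\frac{p(p+s)}s\int_0^\infty\psi_\epsilon(x)\,\epsilon^{-p-1}d\epsilon ,$$

where $(p+s)/s\le3$. Apply (13) for $\epsilon\le1$ and $u\le P$ for $\epsilon>1$.

For the lower bound take $\psi=\min\{x^{-p},L\}$ in (11), use $F_G\ge1$, and let $L\to\infty$. The function $v=e^{\kappa\tau}M_p$ then satisfies $v(\tau)\ge v(0)+\lambda(p)\int_0^\tau v\,dt$, with

$$\lambda(p)=\int_0^1z\gamma_{gg}(z)\,(z^{-p}-1)\,dz .$$

Iterating this inequality and combining the two bounds, we find for all $\tau<T$

$$M_p(0)\,e^{[\lambda(p)-\kappa]\tau}\ \le\ M_p(\tau)\ \le\ 3P+\frac{32A}{9\beta(\beta-p)}\Big(\kappa+\frac1{T-\tau}\Big). \tag{14}$$

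### 4.2 Immediate failure for $\alpha\ge-1$

For a general gluon level density define

$$\ell=\max\Big\{0,\ \limsup_{x\to0}\frac{\ln[xg_G(x)]}{\sqrt{\ln(1/x)}}\Big\}.$$

**b)** *If $G(\cdot,0)\neq0$ and the sum rule holds on $[0,T]$, then*

$$T\le\ell^2/24 . \tag{15}$$

*In particular $T=0$ if $g_G\propto x^\alpha$ with $\alpha\ge-1$.*

We may assume that $\ell$ is finite. For $\ell'>\ell$ and $Y=\ln(1/x)$ we have $\ln(xg_G)\le\ell'\sqrt Y+C$. Since $\ell'\sqrt Y-\zeta Y\le\ell'^2/(4\zeta)$, condition (10) holds for every small $\zeta>0$ with

$$\beta=1-\zeta,\qquad A=\exp\Big(C+\frac{\ell'^2}{4\zeta}\Big).$$

Take $p=\beta-\zeta^2$. Because $z\gamma_{gg}\to6$ as $z\to0$, we have $\zeta\lambda(p)\to6$ as $\zeta\to0$. Moreover $M_p(0)\ge\int d\nu_0>0$. Take the logarithm of (14), multiply by $\zeta$, and let $\zeta\to0$. The result is $6\tau\le\ell'^2/4$ for all $\tau<T$, which proves (15).

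The bound has a simple meaning. Linear evolution gives $\ln(xG)\simeq\sqrt{24\tau Y}$ at small $x$ [14]. The sum rule cannot survive once this growth overtakes the number of available levels.

When $\ell=0$, statement b) can be applied from any starting scale. A solution which obeys the sum rule on an interval must then have $G=0$ in its interior. Equation (4), with $\phi_G\ge0$ and $\phi_a=0$, forces $W_a=0$ as well. Such a solution is therefore one of the static states (7). By section 2.2, the fitted distributions of [5] have no evolution with bounded $f_G$, however short.

The proof of (15) uses the gluon level density only through the upper bound (10). It thus also covers densities which depend on the scale, such as the phase-space count $g_G\propto Q^2/x$.

### 4.3 Failure at a finite scale for $-2<\alpha<-1$

From now on $g_i=c_ix^\alpha$, with constants $c_i>0$, and $\beta=\alpha+2$.

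If $0<\beta<1$ and $\lambda(\beta)>\kappa$, inequality (14) already bounds $T$. For smaller $\beta$, pair creation might seem able to store all the momentum in Fermi seas before it reaches $x=0$. To exclude this we follow the vacancies $h_a=g_a-q_a$.

**c)** *Let $-2<\alpha<-1$, $P(0)>0$, and $\int_0^1h_a(x,0)\,dx=\infty$ for every $a$. Then no solution obeys the sum rule for all $\tau\ge0$.*

The hypothesis on $h_a$ holds whenever $\limsup_{x\to0}f_a(x,0)<1$. This includes every Fermi-Dirac distribution of positive temperature. Some such hypothesis is necessary, because of the static states (7).

Suppose that such a solution exists. Below, constants may depend on the solution but not on $x$ or $\tau$. From (13) with $T\to\infty$, and from $f_a\le1$,

$$\mu_\tau(0,x)\le Cx^\beta . \tag{16}$$

Together with a), this shows that $\mu_\tau$ converges in total variation to $d\mu_\infty=\sum_axg_a\mathbf 1_{\{x<x_a\}}dx$. The limit carries the whole momentum $P$, so the set $S=\{a:x_a>0\}$ is not empty. Define

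$$\omega(x,\tau)=\sum_{a\in S}(1-f_a)\mathbf 1_{\{x<x_a\}},\qquad \Omega(x,\tau)=\int_x^1\omega(y,\tau)\,\frac{dy}y .$$

*Survival of vacancies.* Gluon emission moves a vacancy to larger $x$, and only pair creation destroys it. Precisely, for a nondecreasing test function $\phi$, equation (4) and $\gamma_{qg}\le1/2$ give

$$\frac d{d\tau}\int\phi\,h_a\,dx\ge-\int\phi\,R_ah_a\,dx,\qquad R_a(x,\tau)=\frac1{4g_a(x)}\int_x^1G(y,\tau)\,\frac{dy}y . \tag{17}$$

We need two bounds on $R_a$. First, summing (16) over dyadic intervals gives $\int_x^1y^{-2}d\nu\le Cx^{\beta-2}$, so $R_a\le C$. Second, since $\alpha<0$,

$$R_a\le\rho(x,\tau)\equiv C_0\int_0^1\theta(y/x)f_G(y,\tau)\,\frac{dy}y .$$

Here $C_0=\max_ac_G/(4c_a)$, and $\theta$ is a nondecreasing Lipschitz function equal to $0$ below $1/2$ and to $1$ above $1$.

By (9), the function $\Lambda(x,\tau)=\int_\tau^\infty\rho\,dt$ is finite. It is nonincreasing in $x$. It is also absolutely continuous in $\tau$ in the Lipschitz norm on $[\delta,1]$. Approximating by functions piecewise constant in $\tau$, we may therefore use $\phi=\chi_\delta e^{-\Lambda}$ in (17), with the additional term $\int h_a\,\partial_\tau\phi\,dx$.

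Since $\partial_\tau\phi=\rho\phi\ge R_a\phi$, the quantity $\int\phi\,h_a\,dx$ is nondecreasing in $\tau$. By a), its limit is at most $\int_{x_a}^1g_a\,dx$. Letting $\delta\to0$, we obtain

$$\int_0^1e^{-\Lambda(x,\tau)}h_a(x,\tau)\,dx\le C\qquad(a\in S). \tag{18}$$

*Future gluons are limited by present vacancies.* Let $\psi=\min\{x^{-\beta},\epsilon^{-\beta}\}$, and use (5) with $\chi=\epsilon^{-\beta}-\psi$. Keeping only $x>2\epsilon$ and $z>1/2$ gives

$$J[\chi]\ge c\int_{2\epsilon}^1f_G\,\frac{dx}x,\qquad c>0 .$$

On the other hand, the sum rule gives

$$\int_\tau^\infty J[\chi]\,dt=\int\psi\,(d\mu_\infty-d\mu_\tau)\le C\int_0^1\min\{1,(y/\epsilon)^\beta\}\,\omega(y,\tau)\,\frac{dy}y .$$

Choosing $\epsilon=x/4$ and recalling that $\omega$ is bounded, we get

$$\Lambda(x,\tau)\le C_1[\Omega(x,\tau)+1]. \tag{19}$$

*The contradiction.* Insert (19) in (18), sum over $a\in S$, and restrict the integral to $x<x_0$. There $x^{\beta-1}\ge x_0^{\beta-1}$, while $\omega/x=-\partial_x\Omega$. The integral can thus be performed, with the result

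$$e^{-C_1\Omega(x_0,\tau)}-e^{-C_1\Omega(0,\tau)}\le C_2\,x_0^{1-\beta}.$$

Choose $x_0$ so that the right side is less than $1/4$. By a), $\Omega(x_0,\tau)\to0$, so for some finite $\tau$ the first term exceeds $1/2$. At this $\tau$ we must have $\Omega(0,\tau)<\infty$.

By (19), $\Lambda(\cdot,\tau)$ is then bounded, and (18) gives $\int h_a(x,\tau)\,dx<\infty$ for $a\in S$. But (17), with $\phi=\chi_\delta$ and $R_a\le C$, gives

$$\int h_a(x,0)\,dx\le e^{C\tau}\int h_a(x,\tau)\,dx .$$

This contradicts the hypothesis and proves c).

## 5 Regular solutions and their scaling behaviour

### 5.1 Existence for $\alpha<-1$

We now show that both thresholds are sharp. Fix $\eta$ with $0<\eta<(1-\beta)/2$. Let $\mathcal W$ be the space of real functions on $(0,\infty)$ of the form

$$f(x)=\int_{-\infty}^\infty\hat f(k)\,x^{\eta+ik}dk,\qquad \|f\|=\int(1+|k|)\,|\hat f(k)|\,dk<\infty .$$

Let $X$ be the closed subspace of functions which vanish for $x\ge1$. It contains every smooth function with compact support in $(0,1)$. We call a solution *regular* if the $f_i$ are continuous in $\tau$ with values in $X$.

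**d)** *Let $\alpha<-1$. Initial occupations in $X$, with $f_G\ge0$, $0\le f_a\le1$ and finite momentum, have a unique regular solution on some interval $[0,T)$. It satisfies (3) pointwise and obeys the sum rule. If $\alpha<-2$, $\eta<-\beta$ and the initial norm is small enough, then $T=\infty$.*

The space has three useful properties:

- Both $|f|$ and $|xf'|$ are at most $\|f\|x^\eta$.
- The dilated function $f(tx)$ has norm $t^\eta\|f\|$.
- If $f\in X$ and $h\in\mathcal W$, then $fh\in X$ and $\|fh\|\le C\|f\|\|h\|$. Indeed $1+|k|$ is submultiplicative, and on $x\le1$ the spare factor $x^\eta$ agrees with a Schwartz function of $\ln x$.

Divide (3) by $g_i$. In each gain term the parent then appears as $(c_j/c_i)z^{1-\beta}f_j(x/z)$. It is convenient to write $(\gamma_i,e_i)=(\gamma_{gg},1)$ for the gluon and $(\gamma_i,e_i)=(\gamma_{qq},0)$ for quarks.

*Linear terms.* These act on the vector $c_i\hat f_i(k)$ as the usual anomalous dimension matrix $\Gamma(N)$, at $N=\sigma-ik$ with $\sigma=2-\beta-\eta>1$. Its nonzero entries are

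$$\begin{gathered}
\Gamma_{ii}=\int_0^1\gamma_i\,(z^{N-1}-z^{e_i})\,dz-\kappa e_i,\\
\Gamma_{Ga}=\int_0^1\gamma_{qq}(\bar z)\,z^{N-1}dz,\qquad
\Gamma_{aG}=\frac12\int_0^1\gamma_{qg}\,z^{N-1}dz .
\end{gathered}$$

By the Perron-Frobenius theorem, $\Gamma(\sigma)$ has a positive left eigenvector $w$. Its eigenvalue $\gamma_+(\sigma)$ is the leading singlet anomalous dimension. This eigenvalue is continuous and strictly decreasing in $\sigma$, and $\gamma_+(2)=0$.

We have $\mathrm{Re}\,\Gamma_{ii}(N)\le\Gamma_{ii}(\sigma)$, and $|\Gamma_{ij}(N)|\le\Gamma_{ij}(\sigma)$ for $i\ne j$. In the norm $r=\sum_iw_ic_i\|f_i\|$ the linear evolution is therefore bounded by $e^{\gamma_+(\sigma)\tau}$.

It also preserves $X$. To see this, cut the diagonal integrals at $z<1-\delta$. The resulting generators are bounded and preserve $X$. Their semigroups obey the same type of estimate uniformly in $\delta$, and converge strongly by dominated convergence.

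*Nonlinear terms.* Expand the factors $F=1\pm f$. Each term contains a parent factor, which lies in $X$, so the product and dilation rules apply under the $z$ integral.

Near $z=0$ the worst weight is $z^{-\beta-2\eta}$, which is integrable. Near $z=1$, every term containing $f_G(x\bar z)$ or $f_G(x\bar z/z)$ gains a factor $\bar z^\eta$, which makes the pole integrable. The only singular nonlinear terms left are $\pm f_i\,H_if_i$, where

$$H_if(x)=\int_0^1\gamma_i(z)\big[z^{1-\beta}f(x/z)-z^{e_i}f(xz)\big]dz .$$

The operator $H_i$ multiplies $\hat f(k)$ by a function of $k$. The pole of $\gamma_i$ at $z=1$ contributes to this function a constant times

$$\Psi(1+e_i+\eta+ik)-\Psi(\sigma-ik),$$

where $\Psi$ is the digamma function. This is bounded, because the two terms $\ln|k|$ cancel. The rest of the integral converges absolutely, uniformly in $k$. Thus $H_i$ is bounded on $\mathcal W$.

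The nonlinearity is therefore a sum of bounded bilinear and trilinear maps on $X$. The contraction principle, applied to Duhamel's formula, gives a unique local solution. It continues as long as $r$ stays finite, and

$$r(\tau)\le e^{\gamma_+(\sigma)\tau}r(0)+C\int_0^\tau e^{\gamma_+(\sigma)(\tau-t)}(r^2+r^3)\,dt .$$

If $\gamma_+(\sigma)\ne0$, a continuity argument gives a constant $r_*>0$, which may be taken as small as we wish, such that for $r(0)\le r_*$

$$r(\tau)\le2r(0)e^{\gamma_+(\sigma)\tau}\qquad\text{as long as}\qquad r(0)e^{\gamma_+(\sigma)\tau}\le r_* . \tag{20}$$

For $\eta<-\beta$ we have $\sigma>2$ and $\gamma_+(\sigma)<0$, so small solutions are global. In all cases $|\Gamma(N)|\le C(1+|k|)$. Hence $\partial_\tau f_i$ is continuous and bounded on compact intervals of $\tau$, and (3) holds pointwise.

*Positivity and the Pauli bound.* Let $d(\tau)$ be the supremum of $0$, $-f_i$ and $-F_a$ over all $x$ and all species. It is Lipschitz, with $d(0)=0$. When positive it is attained, since $f_i\to0$ at both ends of $(0,1)$. Suppose that $0<d<1$, so that $F_G>0$.

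Consider first a point where $f_i(x)=-d$. In the gain term with kernel $\gamma_i$, replace the parent $f_i(x/z)$ by $f_i(x)$. Its coefficient is positive, so this cannot increase the term. Together with the corresponding loss term, the result is

$$f_i(x)\int_0^1\gamma_i\big[z^{1-\beta}F_i(x)F_G(x\bar z/z)-z^{e_i}F_i(xz)F_G(x\bar z)\big]dz .$$

The integral is bounded, since the bound on $xf'$ makes the bracket $O(\bar z)$. Every other term has an integrable kernel. It is either a loss term containing the factor $f_i(x)$, or a gain term whose bounded factors are each at least $-d$. Thus $\partial_\tau f_i(x)\ge-Cd$.

Consider next a point where $F_a(x)=-d$. In $\partial_\tau F_a$ the factor $F_a(xz)$ has the positive coefficient $\gamma_{qq}f_a(x)F_G(x\bar z)$. Replace this factor by $F_a(x)$. All terms are now proportional to $F_a(x)$, and the same cancellation at $z=1$ gives $\partial_\tau F_a(x)\ge-Cd$.

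Hence $d'\le Cd$ almost everywhere while $d<1$, and $d$ vanishes identically.

Equation (4) follows from (3) by rescaling $x$ at fixed $z$ in the gain terms and then symmetrizing in $z$. Since $f_G$ is bounded, the sum rule holds by section 2.2. This proves d).

### 5.2 The breakdown scale of a dilute system

Let $f_i(x,0)=\xi f_i^0(x)$, where the $f_i^0\ge0$ are smooth, compactly supported in $(0,1)$, and not all zero.

**e)** *Let $-2+n_f/21<\alpha<-1$, and put*

$$\tau_c=\frac{\ln(1/\xi)}{\gamma_+(-\alpha)} . \tag{21}$$

*As $\xi\to0$, the solution is regular (for a suitable $\eta$) up to $[1-o(1)]\tau_c$. No continuation of it obeys the sum rule beyond $[1+o(1)]\tau_c$.*

By (20), the solution is regular up to

$$\tau_1=\frac{\ln(1/\xi)}{\gamma_+(\sigma)}+O(1),$$

and $\int_0^{\tau_1}r\,d\tau\le C$. Since $\sigma\to-\alpha$ as $\eta\to0$, the first assertion follows.

For the second, the inequality $z^{-\beta}-1\ge\beta\ln(1/z)$ gives

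$$\lambda(\beta)\ge\Big(\pi^2-\frac{65}{24}\Big)\beta>7\beta>\kappa .$$

Choose $p<\beta$ with $\lambda(p)>\kappa$. Let $w'$ be the positive left eigenvector of $\Gamma(2-p)$, and set $\Phi=\sum_iw_i'\int x^{1-p}n_i\,dx$.

For a regular solution, dominated convergence allows test functions proportional to $x^{1-p}$ in (4). On $[0,\tau_1]$ the statistical factors equal $1+O(r)$, so

$$|\Phi'-\gamma_+(2-p)\,\Phi|\le Cr\,\Phi .$$

It follows that $\Phi\ge c\,\xi\,e^{\gamma_+(2-p)\tau}$ on this interval.

For small $r_*$ we also have $F_a\ge1/2$. The gluon equation then gives $M_p'\ge c\Phi-CM_p$. Integrating over $[\tau_1-1,\tau_1]$, we find

$$M_p(\tau_1)\ge c\,\xi^{\,1-\gamma_+(2-p)/\gamma_+(\sigma)} .$$

Suppose that a continuation obeys the sum rule up to $T>\tau_1+1$. Apply (14), started at $\tau_1$ and evaluated at $T-1$. It gives

$$T\le\tau_1+\frac{1-\gamma_+(2-p)/\gamma_+(\sigma)}{\lambda(p)-\kappa}\,\ln\frac1\xi+O(1).$$

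Divide by $\ln(1/\xi)$ and let $\xi\to0$. Then let $p\to\beta$ and $\eta\to0$. The fraction vanishes in this limit, and e) follows.

## 6 Conclusions and remarks

The final-state factors of [3] do not drive parton distributions to thermal equilibrium. Every process in (3) moves momentum towards smaller $x$, and the only possible limits are zero-temperature Fermi seas without gluons. The H theorem rests on detailed balance, which requires the inverse fusion processes. These are present, for example, in the kinetic theory of hot QCD [15].

The equations also require a very singular level density. For smooth, dilute, nonzero initial conditions supported away from the endpoints, and for any number of flavours, the momentum sum rule behaves as follows:

| Exponent | Momentum sum rule |
|---|---|
| $\alpha\ge-1$ | fails immediately |
| $-2<\alpha<-1$ | holds only up to a finite scale |
| $\alpha<-2$ | holds at all scales |

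Both the fitted exponent $-0.845$ and the phase-space exponent $-1$ fall in the first case. These conclusions concern the evolution equations (3), and leave untouched the quality of statistical fits at fixed $Q^2$.

Some questions remain open. We have not settled global existence at $\alpha=-2$, or for dense initial conditions with $\alpha<-2$. For $-2<\alpha\le-2+n_f/21$ we have proved breakdown, but not the law (21). Finally, we have not constructed solutions beyond the breakdown scale. Any such solution must lose momentum into $x=0$ and, if it exists for all $Q^2$, must approach one of the states (7).
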